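\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{On the exact rate of convergence in Erlang--Sevastyanov's problem,
uniformly in the number of servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Erlang's loss system with general service, and for Sevastyanov's systems with
monotone arrival rates, the total variation distance to stationarity is estimated
uniformly in the number of servers and in the load. For subexponential service its
exact asymptotics is found. For service with an exponential tail, the
time-dependent distribution of Erlang's system is shown to be asymptotically of an
explicit product form. This gives cutoff below, at and above the critical load.
\end{abstract}

\section{Introduction}

Erlang's loss formula \cite{Erlang} describes a telephone system in equilibrium.
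Sevastyanov \cite{Seva} proved that it is valid for every service distribution with
a finite mean, and that the system converges to equilibrium in total variation. To
apply the formula one also needs to know how long this takes. Veretennikov
\cite{V14} calls this question the extended Erlang problem. Systems of practical
interest are large, so an answer has to show the dependence on the number of
servers $N$ and on the arrival rate $\lambda$.

For exponential service this dependence is well understood. See \cite{FRT}, where
cutoff is proved in two regimes, \cite{DZ}, and \cite{GG} for the system with
waiting. For non-exponential service, exponential rates were obtained in \cite{KV}
and polynomial ones in \cite{V14}, \cite{V17}, \cite{Zv}, under conditions on the
intensity of service. Removing such conditions is stated as an open problem in
\cite{V17}. These results concern one fixed system. In \cite{V14}, \cite{V17} two
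copies of the process are coupled when both are empty, and the stationary
probability of the empty state is exponentially small in the load. Moreover, the
number of moments required there grows with $\lambda$. For large systems with
general service there are fluid limits on bounded time intervals \cite{WC} and the
modified offered load approximation \cite{MW}. The transient behaviour is known to
depend on the service distribution beyond its mean \cite{DMW}. I know of no
published rate in Sevastyanov's theorem for general service that is uniform in $N$
and $\lambda$.

The goal of this paper is to find such a rate, and to find it exactly. Let $\bar n$
be the stationary mean number of customers and $R(t)$ the integrated tail of the
service time, whose mean is one. If $R$ is subexponential, then, under a mild
smoothness condition, the distance to stationarity of a system started empty is
\[
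(1+o(1))\,\bigl(1-e^{-\bar nR(t)}\bigr),\qquad t\to\infty,
\]
{\em uniformly in $N$ and $\lambda$}. With no assumption on the tail, the error in
Erlang's formula, averaged over a unit of time, has a bound that tends to zero and
does not depend on $N$ or $\lambda$. For exponential tails a second mechanism
appears: in overload the servers run as almost independent renewal processes, and
they have to lose their common phase. Here we obtain a time-dependent version of
Sevastyanov's product formula and deduce cutoff with a bounded window.

Neither proof waits for the system to become empty. The first one places the whole
difference between two neighbouring systems on a single overflow server. It
combines the classical ordering of servers (see \cite{Kh}), the idea of path
coupling \cite{BD}, and coupling for renewal processes \cite[Ch.~VII]{As}. The
second one uses Yau's relative entropy method \cite{Yau}; for entropy in renewal
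equations see \cite{MMP}. The entropy dissipation may be degenerate, and we recover
the missing part after integration in time, in the spirit of \cite{AAMN}.

Section 2 describes the model and Section 3 states the results. Section 4 contains
five lemmas. The theorems are proved in Sections 5--7.

\section{The setting: Erlang--Sevastyanov system}

There are $1\le N\le\infty$ servers. When $n$ of them are busy, customers enter at
rate $\lambda_n$, where $\lambda_0>0$ and $\lambda_n=0$ for $n\ge N$.
{\em Erlang's system} is the case $N<\infty$, $\lambda_n=\lambda\,1(n<N)$. Service
times are independent copies of a variable $S>0$ with distribution function $G$.
The unit of time is chosen so that $ES=1$. Put
\[
\bar G=1-G,\qquad R(t)=\int_t^\infty\bar G(a)\,da,\qquad m(t)=1-R(t),
\]
and $R(t)=1$ for $t<0$. Let $S^*$ be a variable with tail $R$.

The state $X_t$ is the unordered collection $x=(x^1,\dots,x^n)$ of the {\em ages}
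(elapsed service times) of the $n=n(x)$ customers present; always
$\bar G(x^j)>0$. The process $X$ is Markov. Its law at time $t$ is $\mu^x_t$ if
$X_0=x$, and $\mu_t$ if it starts empty. Densities are taken with respect to the
measure $dx=dx^1\cdots dx^n/n!$. We use the distance
$\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$, which is half of that in \cite{V14}.

By \cite{Seva}, and by \cite{V77} when $N=\infty$ and
$\limsup\lambda_n/(n+1)<1$, the stationary law $\mu$ has density
\begin{equation}\label{stat}
p_0\,\lambda_0\cdots\lambda_{n-1}\prod_{j=1}^n\bar G(x^j).
\end{equation}
So, given $n$, the ages are independent copies of $S^*$, and the same is true of
the remaining service times. Let $\bar n=E_\mu n=E_\mu\lambda_n$. In Erlang's
system $B=\mu(n=N)$ is Erlang's loss probability, and $\bar n=\lambda(1-B)$.

\section{Convergence rates: Main results}

Let $g$ be the density of the absolutely continuous part of $G$. Our smoothness
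condition is that for some $T_0>0$,
\begin{equation}\label{A}
G(T_0)>0\quad\mbox{and}\quad
\int_0^\infty g(a)\wedge g(a+u)\,da>0\quad\mbox{for all }0\le u\le T_0 .
\end{equation}
It holds if $G$ is not singular and $G(t)>0$ for all $t>0$. It also holds if $g>0$
on a half-line. Put $L(x)=\sum_j1/\bar G(x^j)$, so that $L=0$ at the empty state.

\begin{Theorem}\label{T1}
Assume one of the following:

(a) $\lambda_n$ is non-increasing and (\ref{A}) holds;

(b) $N=\infty$ and $0\le\lambda_{n+1}-\lambda_n\le\kappa<1$ for all $n$.

\noindent
There is a function $\varepsilon(t)\to0$, depending only on $G$ (and on $\kappa$ in
case (b)), such that for all $x$ and $t\ge0$,
\begin{equation}\label{main}
\Bigl|\,\|\mu^x_t-\mu\|-\bigl(1-e^{-\bar nR(t)}\bigr)\Bigr|
\le(\bar n+L(x))\,\varepsilon(t).
\end{equation}
For Erlang's system also, with $C=C(G)$,
\begin{equation}\label{block}
\Bigl|\int_t^{t+1}\mu^x_u(n=N)\,du-B\Bigr|
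\le C\Bigl(1+\frac{L(x)}{\lambda}\Bigr)(R(t)+\varepsilon(t)).
\end{equation}
Moreover:

(i) if $ES^{k+1}<\infty$ with $k>0$, then $\varepsilon(t)=o(t^{-k})$;

(ii) if $S$ has an exponential moment, then $\varepsilon(t)=O(e^{-ct})$ with $c>0$;

(iii) if $S^*$ is subexponential, then $\varepsilon(t)=o(R(t))$, and
\begin{equation}\label{exact}
\frac{\|\mu_t-\mu\|}{1-e^{-\bar nR(t)}}\to1,\qquad t\to\infty,
\end{equation}
uniformly over all $N$ and $(\lambda_n)$ in (a), or in (b) with a given $\kappa$.
\end{Theorem}

\noindent{\em Remark 1.}
Case (iii) includes Pareto, lognormal and heavy-tailed Weibull service. If
$\bar n\to\infty$ and $\bar nR(t)\to z$, the distance tends to $1-e^{-z}$. For
$\bar G(t)\sim ct^{-b}$, $b>1$, the mixing time is therefore of order
$\bar n^{1/(b-1)}$, without cutoff. In case (ii) it is $O(\log(2+\bar n))$, however
large $\lambda$ is. Condition (\ref{A}) cannot simply be dropped: for $S\equiv1$,
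$N=1$ and $\lambda\to\infty$, the distance tends to one at each fixed $t$.

\medskip

For light tails the two terms in (\ref{main}) need not be comparable, and more work
is needed. Consider Erlang's system and assume that $G$ is absolutely continuous,
with
\begin{equation}\label{Bh}
h:=g/\bar G\ \mbox{ bounded},\qquad \lim_{t\to\infty}h(t)=\theta>0,\qquad
G(t)>0\ \mbox{ for }t>0 .
\end{equation}
All phase-type distributions satisfy (\ref{Bh}), and (\ref{Bh}) implies (\ref{A}).
For $0<s\le\infty$ let $\beta_s=0$ on $(-\infty,0)$, $\beta_s=1$ on $[0,s)$, and
\begin{equation}\label{beta}
\beta_s(t)=\int_0^tg(a)\beta_s(t-a)\,da,\qquad t\ge s.
\end{equation}
Write $\mathcal P_N[\varphi]$ for the law of a Poisson process with intensity
$\varphi$, conditioned to have at most $N$ points. Thus
$\mu=\mathcal P_N[\lambda\bar G]$. Define $t_*$ by $\lambda m(t_*)=N$ if
$\lambda>N$, and $t_*=\infty$ otherwise. Put
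\begin{equation}\label{pi}
\pi^s_t=\mathcal P_N\Bigl[a\mapsto\lambda\bar G(a)\frac{\beta_s(t-a)}{\beta_s(t)}\Bigr],
\qquad \tilde\mu_t=\pi_t^{t_*}.
\end{equation}
In fluid terms, the system fills up at time $t_*$, and $\lambda\beta_{t_*}$ is the
rate of admissions.

\begin{Theorem}\label{T2}
Assume (\ref{Bh}). For any $\Lambda\ge1$ and $\sigma>1/2$,
\[
\lim_{N\to\infty}\ \sup_{\lambda\le\Lambda N}\ \sup_{t\ge\sigma\theta^{-1}\log N}
\|\mu_t-\tilde\mu_t\|=0 .
\]
\end{Theorem}

The approximation becomes valid well before equilibrium is reached, so it
determines the whole profile of convergence. Let
\[
\chi(t)=\int_0^\infty\Bigl(\frac{\beta_{t_*}(t-a)}{m(t_*)}-1\Bigr)^2\bar G(a)\,da,
\qquad t_N=\inf\{t\ge0:\ N\chi(t)\le1\}.
\]

\begin{Theorem}\label{T3}
Assume (\ref{Bh}), and let $N\to\infty$ with $N/\Lambda\le\lambda\le\Lambda N$.
Then
\begin{equation}\label{prof}
\sup_{t\ge0}\bigl|\,\|\mu_t-\mu\|-\|\tilde\mu_t-\mu\|\,\bigr|\to0 .
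\end{equation}
The time $t_N$ is of order $\log N$, and there is cutoff at $t_N$ with a bounded
window:
\[
\lim_{T\to\infty}\liminf_{N\to\infty}\|\mu_{t_N-T}-\mu\|=1,\qquad
\lim_{T\to\infty}\limsup_{N\to\infty}\|\mu_{t_N+T}-\mu\|=0 .
\]
\end{Theorem}

\noindent{\em Remark 2.}
For $\lambda\le N$ the measure $\tilde\mu_t$ is the modified offered load
approximation, $\chi=R$, and $t_N\sim\theta^{-1}\log N$. Overload may slow the
system down. Let $S$ be a sum of $k\ge2$ exponential variables with rate $k$, so
that $\theta=k$. The renewal density is
$\sum_{j=0}^{k-1}e^{2\pi ij/k}e^{-z_jt}$ with $z_j=k(1-e^{2\pi ij/k})$. Fix
$\lambda/N>1$ with $\int_0^{t_*}\bar G(v)e^{z_1v}dv\ne0$; by analyticity this
excludes only isolated values. Then (\ref{betarep}) below gives
\[
t_N\sim\frac{\log N}{k\,\min\{1,\ 2-2\cos(2\pi/k)\}} .
\]
So overload changes the leading term of the mixing time exactly when $k\ge7$.

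\section{Coupling, forward equation, entropy estimates}

We use the following facts about a subexponential $S^*$ \cite[Ch.~3]{FKZ}. First,
$R(t-y)\sim R(t)$ for each $y$, whence $\bar G=o(R)$. Second, if $W\ge0$ is
independent of $S^*$ and $P(W>t)=(c+o(1))R(t)$ with $c\ge0$, then
$P(W+S^*>t)\sim(1+c)R(t)$. Subtracting the contributions of $W>t$ and $W\le y$, we
get for each fixed $y$
\begin{equation}\label{subexp}
E[R(t-W);\ y<W\le t]=(P(W>y)+o(1))R(t).
\end{equation}
Third, if i.i.d.\ variables have a tail asymptotic to a positive multiple of $R$,
then so does the sum of an independent geometric number of them.

Call a bounded non-increasing function {\em admissible} if it tends to zero and is
$o(t^{-k})$, $O(e^{-ct})$, $O(R(t))$ in the cases (i), (ii), (iii) respectively.
Let $\zeta_i$ be i.i.d.\ with tail $1\wedge C_1R(t-C_2)$, where $C_1\ge1$,
$C_2\ge0$, and let $0\le z<1$. Then
\begin{equation}\label{geom}
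t\mapsto\sum_{j\ge1}z^{j-1}P(\zeta_1+\dots+\zeta_j>t)\quad\mbox{is admissible.}
\end{equation}
Indeed, in cases (i) and (ii) the geometric sum has a moment of order $k$,
respectively an exponential moment. Case (iii) is the third fact.

\medskip\noindent{\em One server with arbitrary calls.}
Fix a locally finite set $\xi\subset(0,\infty)$ of call epochs. A server which is
{\em free from time $r$} takes the first call after $r$, serves it for a time with
law $G$, takes the first call after that, and so on. Denote its law by $P_r$. For
$t\ge r\vee r'$ let $\|P_r-P_{r'}\|_t$ be the distance between the laws of the
trajectories of its state (idle, or the current age) on $[t,\infty)$. Put
\[
\delta(r,t)=\sup_\xi\sup_{r',r''\le r}\|P_{r'}-P_{r''}\|_t\quad(r\le t),\qquad
\Delta(y)=\sup_{r\ge0}\delta(r,r+y)\quad(y\ge0),
\]
with $\delta(r,t)=1$ for $r>t$ and $\Delta(y)=1$ for $y<0$. Then $\delta$ is
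non-decreasing in $r$, $\Delta$ is non-increasing, and
$\delta(r,t)\le\Delta(t-r)$.

\begin{Lemma}\label{L1}
Under (\ref{A}), $\Delta$ is admissible. In case (iii), $\delta(r,t)=o(R(t))$ for
each fixed $r$.
\end{Lemma}

\noindent{\bf Proof. 1.}
Let $Y_w$ be the remaining service time at $w\ge r$, equal to zero if the server is
idle. Given $Y_w$, the server is free from time $w+Y_w$. So for any coupling
$(Y,Y')$ of the laws of $Y_w$ under $P_r$ and $P_{r'}$,
\begin{equation}\label{restart}
\|P_r-P_{r'}\|_t\le P(\tau>t)+E[\Delta(t-\tau);\,Y\ne Y'],\qquad
\tau=w+(Y\vee Y').
\end{equation}
The mean number of services started in an interval of length one is at most
$U=\sum_{j\ge0}G^{*j}(1)$. Summing over the starting times, we get
\begin{equation}\label{over}
P_r(Y_w>y)\le U\sum_{0\le j\le w}\bar G(y+j)
\le U\min\{R(y-1),\,(w+1)\bar G(y)\}.
\end{equation}
Fix $D$ with $UR(D-1)\le1/2$.

\smallskip\noindent{\bf 2.}
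The integral in (\ref{A}) is continuous in $u$. Hence there are $\ell,T_1>0$ and
$\eta\in(0,1)$ such that
\begin{equation}\label{eta}
P(\ell\le S\le T_0)\ge\eta,\qquad
\int_0^{T_1}g(a)\wedge g(a+u)\,da\ge\eta\quad(0\le u\le T_0).
\end{equation}
Take two servers, free from $r$ and $r'$, where $r\le r'\le r+D$. Let
$z\le\infty$ be the first call after $r'$. Require that each service started by the
first server before $z-T_0$ has length in $[\ell,T_0]$. These services start in
$(r,r']$, so there are at most $D/\ell+1$ of them. They end before $z$ and not
later than $r'+T_0$. Hence the next start $z'$ of the first server satisfies
$z-T_0\le z'\le z$.

If $z'=z$, we run the two servers identically from the time when both are free. If
$z'<z$, then $z'\le r'$ and $z\le r'+T_0$. By (\ref{eta}), with probability at
least $\eta$ the services started at $z'$ and $z$ can be made to end together, not
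later than $z+T_1$. Thus with probability at least $\eta^{D/\ell+2}$ the two values
of $Y_w$ agree for all $w\ge r'+T_0+T_1$.

\smallskip\noindent{\bf 3.}
Let $r,r'\le v$ be arbitrary, and run the servers independently until $v$. With
probability at least $1/4$ both values of $Y_v$ are at most $D$. Put
$D'=D+T_0+T_1$, $w=v+D'$ and $p=\eta^{D/\ell+2}/4$. By step 2 there is a coupling
with $P(Y\ne Y')\le1-p$. Let $\zeta$ have tail $1\wedge4UR(y-D'-1)$. By
(\ref{over}),
\[
P(\tau-v>y)\le P(\zeta>y),\qquad P(\tau-v>y,\ Y\ne Y')\le(1-p)P(\zeta>y).
\]
As $\Delta$ is non-increasing, (\ref{restart}) gives, for all real $y$,
\[
\Delta(y)\le P(\zeta>y)+(1-p)E\Delta(y-\zeta).
\]
By iteration $\Delta$ is bounded by the function (\ref{geom}) with $z=1-p$.

\smallskip\noindent{\bf 4.}
In case (iii) fix $w>r$, and take two servers free from times not exceeding $r$. A
maximal coupling has $P(Y\ne Y')\le\Delta(w-r)$. By (\ref{over}), $\tau$ is
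stochastically smaller than a variable $W$ with tail
$1\wedge2U(w+1)\bar G(t-w)=o(R(t))$. Hence for any $y$,
\[
\delta(r,t)\le P(W>t)+\Delta(w-r)\Delta(t-y)+E[\Delta(t-W);\,W>y].
\]
Since $\Delta\le CR$, (\ref{subexp}) gives
$\limsup_t\delta(r,t)/R(t)\le C\Delta(w-r)+CP(W>y)$. Let $y\to\infty$ and then
$w\to\infty$. \hfill$\Box$

\begin{Lemma}\label{L2}
Prescribe the ages and remaining service times of the initial customers. In case
(a), adding one customer with remaining time $r$ changes the law of $X_t$ by at
most $\delta(r,t)$. In case (b) the same holds with another function
$\delta\le1$, which depends only on $G$ and $\kappa$. It is also non-decreasing in
$r$, equal to one for $r>t$, bounded by an admissible function $\Delta(t-r)$ for
$r\le t$, and $o(R(t))$ for fixed $r$ in case (iii).
\end{Lemma}

\noindent{\bf Proof.}
(a) Put the original customers into a {\em primary} system with arrival rates
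$\lambda_{n+1}$, $n\ge0$. While it holds $n$ customers, generate {\em overflow}
calls at rate $\lambda_n-\lambda_{n+1}\ge0$ and offer them to one extra server. If
this server is idle, there are $n$ customers in all, and the total entrance rate is
$\lambda_n$. If it is busy, there are $n+1$, and the rate is $\lambda_{n+1}$. So
the union is a copy of our system.

The two initial conditions correspond to the extra server being free from $0$ or
from $r$. The primary system and the overflow calls do not depend on the extra
server. Conditioning on them gives the bound.

(b) Let the larger system contain all customers of the smaller one. When they hold
$n+j$ and $n$ customers, additional customers enter the larger system at rate
$\lambda_{n+j}-\lambda_n\in[0,\kappa j]$. The mean number $e(t)$ of additional
customers is locally bounded, and
$e(t)\le1(t<r)+\kappa\int_0^te(u)\bar G(t-u)\,du$. By iteration, for $t\ge r$,
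\[
e(t)\le\Delta(t-r)-\Delta(t),\qquad
\Delta(y):=\sum_{j\ge1}\kappa^jP(S^*_1+\dots+S^*_j>y).
\]
Take $\delta(r,t)=1\wedge(\Delta(t-r)-\Delta(t))$ and use (\ref{geom}). In case
(iii) the ratio $\Delta/R$ has a finite limit, so $\delta(r,t)=o(R(t))$.
\hfill$\Box$

\begin{Lemma}\label{L3}
Let $\pi=\mathcal P_N[\varphi]$ with $\varphi$ integrable and $N<\infty$. For
bounded $F$,
\begin{equation}\label{poinc}
{\rm Var}_\pi F\le\int_{n(x)<N}\int\varphi(a)\,(F(x\cup a)-F(x))^2\,da\,\pi(dx).
\end{equation}
If $\psi$ is bounded, then
\begin{equation}\label{interp}
\|\mathcal P_N[\varphi]-\mathcal P_N[\varphi e^\psi]\|^2
\le\int\varphi\,(1\vee e^\psi)\,\psi^2\,da .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
Let points die at rate one and be born with intensity $\varphi$ while $n<N$. This
process is reversible for $\pi$, and the right side of (\ref{poinc}) is its
Dirichlet form. Two copies which differ by one point can be split as in the proof
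of Lemma \ref{L2}(a). Empty the extra server of both by the same Poisson clock of
rate one. After its first ring the copies coincide. So the laws at time $t$ from
any two states differ by at most $2Ne^{-t}$. By the spectral theorem the spectral
gap is at least one, which is (\ref{poinc}).

Now let $\pi_z=\mathcal P_N[\varphi e^{z\psi}]$, $0\le z\le1$, and
$F(x)=\sum_j\psi(x^j)$. Then $\partial_z\pi_z=(F-\pi_z(F))\pi_z$, and
${\rm Var}_{\pi_z}F\le\int\varphi e^{z\psi}\psi^2$ by (\ref{poinc}). Integration in
$z$ gives (\ref{interp}). \hfill$\Box$

\medskip\noindent{\em Renewal estimates.}
In the rest of this section we consider Erlang's system under (\ref{Bh}). Positive
constants $c,C$ may change from line to line and never depend on
$N,\lambda,s,t$. From (\ref{Bh}),
\begin{equation}\label{tails}
e^{-Ca}\le\frac{\bar G(t+a)}{\bar G(t)}\le Ce^{-ca},\qquad c\bar G\le R\le C\bar G,
\qquad \bar G(t)=e^{-\theta t+o(t)}.
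\end{equation}
For a spread-out $G$ with an exponential moment, the age $A_t$ of a renewal process
started at zero converges to $S^*$ exponentially fast in total variation
\cite[Sect.~VII.2]{As}. The renewal density $\omega=\sum_{j\ge1}g^{*j}$ equals
$Eh(A_t)$, and $Eh(S^*)=1$. So, with $\omega=0$ on $(-\infty,0)$,
\begin{equation}\label{omega}
|\omega(t)-1|\le Ce^{-ct^+}\quad\mbox{for all real }t.
\end{equation}
Solving the renewal equation (\ref{beta}), we find for $t\ge0$
\begin{equation}\label{betarep}
\beta_s(t)=\bar G(t)1(t<s)+\int_0^s\bar G(v)\omega(t-v)\,dv,\qquad
(\bar G*\beta_s)(t)=m(s\wedge t).
\end{equation}

\begin{Lemma}\label{L4}
Let $s\ge\underline s>0$. With constants depending on $G$ and $\underline s$, we
have $c\le\beta_s\le1$ on $[0,\infty)$, and for $t\ge s$,
\[
1-\beta_s(t)\ge cR(s),\qquad |\beta_s'(t)|\le CR(s)e^{-c(t-s)}\quad\mbox{(a.e.)}.
\]
Also $|\beta_s(t)-m(s)|\le CR(s)e^{-c(t-s)^+}$ for all $t\ge0$.
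\end{Lemma}

\noindent{\bf Proof.}
By (\ref{betarep}), $\beta_{\underline s}\le\beta_s\le\beta_\infty=1$. The support
of $G$ contains arbitrarily small positive numbers, so $\omega$ has a positive
integral over each interval in $(0,\infty)$. Thus $\beta_{\underline s}$ is
positive and continuous on $[\underline s,\infty)$, and it tends to
$m(\underline s)>0$. This gives the first claim. For $t\ge s$,
\[
1-\beta_s(t)=\bar G(t)+\int_0^{t-s}\bar G(t-v)\omega(v)\,dv .
\]
By (\ref{tails}) and (\ref{omega}), the first term is at least $cR(s)$ when $t-s$
is bounded, and the second one when $t-s$ is large. The right side is absolutely
continuous in $t$, and
\[
-\beta_s'(t)=\bar G(t)-g(t)+\bar G(s)(\omega(t-s)-1)
-\int_s^tg(v)(\omega(t-v)-1)\,dv .
\]
Each term is at most $CR(s)e^{-c(t-s)}$ in absolute value. The last claim follows
by integration, since $\beta_s(\infty)=m(s)$. \hfill$\Box$

\medskip\noindent{\em The forward equation.}
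Let $Q_t$ be the semigroup of $X$. It is convenient to label the customers present
at time $t$ by their arrival times $u=t-a\in[0,t]$. In these coordinates $X$ is a
pure jump process with bounded rates. If it has a bounded density at time $s$, then
for $t>s$ its density satisfies
\begin{equation}\label{fwd}
\begin{aligned}
\partial_tp_t(x)&=-\sum_{u\in x}h(t-u)\,p_t(x)\\
&\quad+1(n<N)\Bigl(\int_0^th(t-u)p_t(x\cup u)\,du-\lambda p_t(x)\Bigr),\\
p_t(x\cup t)&=\lambda p_t(x)\qquad(n<N),
\end{aligned}
\end{equation}
where $n=n(x)$. The solution is given by the convergent series over the number of
jumps. So it is unique and order preserving, and Duhamel's formula applies.

Let $\Pi_t$ be the law at time $t$ of the infinite server system with arrival rate
$\lambda$, started empty. It is Poisson with intensity $\lambda\bar G(t-u)$ on
$[0,t]$. By substitution, $\Pi_t1(n\le N)$ solves (\ref{fwd}) with the additional
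term $-\lambda\bar G(t)1(n=N)\Pi_t$ (compare \cite{MW}). Hence
\begin{equation}\label{minor}
\mu_t\ge\Pi_t\,1(n\le N).
\end{equation}
Likewise, by (\ref{beta}), for $t>s$ the density of $\pi_t=\pi^s_t$ solves
(\ref{fwd}) with the additional term $-V_t\pi_t$, where
\begin{equation}\label{V}
V_t(x)=(n(x)-\pi_t(n))\,\beta_s'(t)/\beta_s(t).
\end{equation}
Here $\pi_t(F)$ denotes the mean of $F$. The error $V_t$ depends on $x$ only
through $n(x)$, and this is what makes the next lemma possible.

\begin{Lemma}\label{L5}
Let $\lambda\le\Lambda N$, $N\ge4K^2$, $s<\infty$ and
$\lambda m(s)\ge N-K\sqrt N$. For any measure $0\le\nu\le\pi^s_s$ with total mass
$|\nu|$, and any $t>s$,
\[
\bigl\|\nu Q_{t-s}-|\nu|\,\pi^s_t\bigr\|\le\frac{C}{\sqrt{t-s}},\qquad
C=C(G,\Lambda,K).
\]
\end{Lemma}

\noindent{\bf Proof. 1.}
We have $s\ge m(s)\ge1/(2\Lambda)$, so Lemma \ref{L4} applies. Write
$\beta=\beta_s$ and $\pi_t=\pi_t^s$. It suffices to prove
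$\|p_t-\pi_t\|\le C/\sqrt{t-s}$ for probability solutions of (\ref{fwd}) with
$1/2\le p_s/\pi_s\le3/2$. Indeed, apply this to $p_s=\pi_s$ and to
$p_s=\pi_s+(\nu-|\nu|\pi_s)/2$, and subtract. Since $V$ is bounded for fixed $N$,
the ratio $f_t=p_t/\pi_t$ stays between two positive numbers on bounded time
intervals. This justifies the differentiation in step 3.

\smallskip\noindent{\bf 2.}
Let $y=N-n$ be the number of idle servers. By (\ref{betarep}) the intensity in
(\ref{pi}) has mass $\lambda m(s)/\beta(t)$. By Lemma \ref{L4}, with some $c_1>0$,
\[
\frac{\pi_t(y=j+1)}{\pi_t(y=j)}=\frac{\beta(t)(N-j)}{\lambda m(s)}
\le(1-c_1R(s))\frac{N-j}{N-K\sqrt N}.
\]
If $c_1R(s)\ge4K/\sqrt N$, this is at most $1-c_1R(s)/2$ for all $j$. Otherwise the
same bound holds for $j\ge K\sqrt N$, and then $K\sqrt N\le C/R(s)$. In both cases
$\pi_t(e^{cR(s)y})\le C$.

Let $H(t)=\int p_t\log f_t\,dx$. The entropy inequality
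$p_t(F)\le H(t)+\log\pi_t(e^F)$ gives $R(s)p_t(y)\le C(1+H(t))$. By (\ref{V}) and
Lemma \ref{L4},
\begin{equation}\label{Vb}
\pi_t(|V_t|)\le Ce^{-c(t-s)},\qquad p_t(|V_t|)\le Ce^{-c(t-s)}(1+H(t)).
\end{equation}

\smallskip\noindent{\bf 3.}
For $0\le u\le t$ and $n(x)<N$ put
\[
p^u_t(x)=\frac{p_t(x\cup u)}{\lambda\beta(u)\bar G(t-u)}
=\frac{f_t(x\cup u)\,\pi_t(x)}{\beta(t)}.
\]
The boundary condition gives $p^t_t=p_t/\beta(t)=f_t\pi_t/\beta(t)$. Differentiate
$H$ by (\ref{fwd}). The growth of the domain $[0,t]$ contributes
$\lambda\int_{n<N}p_t\log f_t\,dx$, which cancels the same term with the opposite
sign coming from (\ref{fwd}). What remains is
\[
H'=p_t(V_t)-\int_{n<N}\Bigl\{\lambda p_t(x)+\int_0^th(t-u)p_t(x\cup u)
\Bigl[\log\frac{f_t(x\cup u)}{f_t(x)}-1\Bigr]du\Bigr\}dx .
\]
By (\ref{beta}) this reads
\[
H'=p_t(V_t)-\lambda\int_0^t\beta(u)g(t-u)
\int\Bigl[p^u_t\log\frac{p^u_t}{p^t_t}-p^u_t+p^t_t\Bigr]dx\,du .
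\]
The last bracket is at least $(\sqrt{p^u_t}-\sqrt{p^t_t})^2$. Put
\[
d_t(a)=\Bigl\|\sqrt{p^{t-a}_t}-\sqrt{p^t_t}\Bigr\|_{L^2(dx)}\quad(a\le t),\qquad
d_t(a)=0\quad(a>t).
\]
Since $H(s)\le\log(3/2)$, Gronwall's inequality and (\ref{Vb}) give $0\le H\le C$.
Integrating the identity for $H'$ and using $\beta\ge c$, we obtain
\begin{equation}\label{diss}
I:=\int_s^\infty\!\!\int_0^\infty g(a)\,d_t(a)^2\,da\,dt\le C/\lambda .
\end{equation}

\smallskip\noindent{\bf 4.}
We now replace $g$ by $\bar G$ in (\ref{diss}). For fixed $u$, the function
$t\mapsto p^u_t$, $t\ge u\vee s$, solves (\ref{fwd}) {\em with $N-1$ servers}. To
see this, write (\ref{fwd}) at $x\cup u$; division by $\bar G(t-u)$ removes the
term $h(t-u)$. The resulting equation does not depend on $u$. A Markov kernel does
not increase the Hellinger distance between finite measures. So the Hellinger
distance between $p_t^{t-a-b}$ and $p_t^{t-a}$ is at most $d_{t-a}(b)$, and the
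triangle inequality gives
\begin{equation}\label{chain}
|d_t(a+b)-d_t(a)|\le d_{t-a}(b)\qquad(t-a>s,\ a+b\le t).
\end{equation}

Let $a\le T_0$. Then $d_t(a)^2\le2d_t(a+b)^2+2d_{t-a}(b)^2$. Integrate this against
$g(b)\wedge g(a+b)\,db$ on $[0,T_1]$, and over $t>s+T_0+T_1$. By (\ref{eta}),
\[
\int_{s+T_0+T_1}^\infty d_t(a)^2\,dt\le4I/\eta .
\]
By (\ref{tails}) there is $A$ such that $\bar G(a)\le\bar G(a-A)/2$ for all
$a\ge A$. Put $T=A+T_0+T_1$. Cutting $a\le A$ into at most $A/T_0+1$ pieces of
length at most $T_0$ and using (\ref{chain}), we get
\begin{equation}\label{young}
\int_{s+T}^\infty d_t(a)^2\,dt\le CI,\qquad 0\le a\le A.
\end{equation}
For $a>A$ we have $\bar G(a)\le\int_0^Ag(a-b)\,db$. So by (\ref{chain}), for
$t>s+T$,
\[
\bar G(a)d_t(a)^2\le2\int_0^Ag(a-b)\bigl[d_t(b)^2+d_{t-b}(a-b)^2\bigr]db .
\]
Integrating in $a$ and $t$ and using (\ref{young}), we conclude that
\begin{equation}\label{full}
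\int_{s+T}^\infty\!\int_0^\infty\bar G(a)\,d_t(a)^2\,da\,dt\le CI\le C/\lambda .
\end{equation}

\smallskip\noindent{\bf 5.}
By the Cauchy--Schwarz inequality, (\ref{poinc}) and $\beta\le1$,
\[
\|p_t-\pi_t\|^2\le1-\pi_t(\sqrt{f_t})^2={\rm Var}_{\pi_t}\sqrt{f_t}
\le\lambda\int_0^\infty\bar G(a)\,d_t(a)^2\,da .
\]
Let $t-s\ge2T$; otherwise there is nothing to prove. By (\ref{full}) there is
$v\in[(s+t)/2,t]$ with $\|p_v-\pi_v\|\le C/\sqrt{t-s}$. Duhamel's formula and
(\ref{Vb}) give $\|\pi_vQ_{t-v}-\pi_t\|\le Ce^{-c(v-s)}$. As $p_t=p_vQ_{t-v}$, the
claim follows. \hfill$\Box$

\section{Proof of Theorem \ref{T1}}

\noindent{\bf 1.}
Put $\kappa=0$ in case (a). With $\delta$ from Lemma \ref{L2}, define
\[
\varepsilon_1(t)=E\delta(S,t),\quad
\varepsilon_2(t)=E[\delta(S^*,t);\,S^*\le t],\quad
\varepsilon=\varepsilon_1+\varepsilon_2+\frac{R^2}{1-\kappa}.
\]
For $W=S$ or $W=S^*$ we have $E\delta(W,t)\le P(W>t/2)+\Delta(t/2)$. This gives
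$\varepsilon\to0$, (i) and (ii). In case (iii), for each $y$,
\[
E[\delta(W,t);\,W\le t]\le\delta(y,t)+CE[R(t-W);\,y<W\le t].
\]
By Lemmas \ref{L1}, \ref{L2} and (\ref{subexp}), the right side is
$(CP(W>y)+o(1))R(t)$. Since $y$ is arbitrary and $P(S>t)=o(R(t))$, we get
$\varepsilon=o(R)$.

\smallskip\noindent{\bf 2.}
Under $\mu_t$ no age exceeds $t$. Therefore
\begin{equation}\label{low}
\|\mu_t-\mu\|\ge\gamma(t):=1-E_\mu(1-R(t))^n .
\end{equation}
For the upper bound take the stationary system, and condition on its initial ages
and remaining times $r_1,\dots,r_n$. The probability that some $r_j$ exceeds $t$ is
again $\gamma(t)$. If none does, remove the initial customers one by one and apply
Lemma \ref{L2} each time. This gives
\[
\|\mu_t-\mu\|\le\gamma(t)+E\sum_j\delta(r_j,t)1(r_j\le t)
=\gamma(t)+\bar n\,\varepsilon_2(t).
\]
In the same way, since $\delta$ is non-decreasing in $r$,
\[
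\|\mu^x_t-\mu_t\|\le\sum_j\frac{E[\delta(S-x^j,t);\,S>x^j]}{\bar G(x^j)}
\le L(x)\,\varepsilon_1(t).
\]

\smallskip\noindent{\bf 3.}
By (\ref{stat}), $E_\mu n(n-1)=E_\mu n\lambda_n$. As $\lambda_n-\kappa n$ is
non-increasing,
\[
{\rm Var}\,n=\bar n+{\rm Cov}(n,\lambda_n)\le\bar n+\kappa\,{\rm Var}\,n .
\]
With $R=R(t)$ we also have $0\le e^{-nR}-(1-R)^n\le nR^2/2$ and
$0\le E_\mu e^{-nR}-e^{-\bar nR}\le R^2\,{\rm Var}\,n/2$. Hence
\[
|\gamma(t)-(1-e^{-\bar nR})|\le\bar nR^2/(1-\kappa),
\]
and (\ref{main}) follows.

To get (\ref{exact}), fix $K$. If $\bar nR\le K$, then
$1-e^{-\bar nR}\ge\bar nR/(1+K)$, so by (\ref{main}) the ratio is within
$(1+K)\varepsilon/R$ of one. If $\bar nR>K$, then $\bar n>K$, and Chebyshev's
inequality gives $\gamma(t)\ge1-e^{-K/2}-4/((1-\kappa)K)$. So for large $K$ both
the numerator and the denominator are close to one.

\smallskip\noindent{\bf 4.}
In Erlang's system the mean number of customers admitted during $(t,t+1]$ is
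$\lambda\int_t^{t+1}\mu^x_u(n<N)\,du$. In the construction of Lemma \ref{L2}(a),
only the admissions to the extra server depend on $r$. Given $\xi$, their
conditional mean is a function of $Y_t$ with values in $[0,U]$. So one added
customer changes the mean number of admissions by at most $U\delta(r,t)$. Remove
the initial customers one by one, both in the stationary system and in the system
started at $x$. We find that $\lambda$ times the left side of (\ref{block}) is at
most $U(\bar n(R+\varepsilon_2)+L(x)\varepsilon_1)$. It remains to use
$\bar n\le\lambda$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

We follow the infinite server system until it is almost full, and then apply Lemma
\ref{L5}. That moment is random, so we also have to show that its exact value is
forgotten.

\smallskip\noindent{\bf 1.}
Take any sequence with $N\to\infty$, $\lambda\le\Lambda N$ and
$t\ge\sigma\theta^{-1}\log N$. Passing to a subsequence, assume that
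$(\lambda-N)/\sqrt N\to\alpha\in[-\infty,\infty]$. Let $Z_v$ be the number of
customers in the infinite server system. It is Poisson with mean $\lambda m(v)$.

If $\alpha=-\infty$, then $t_*=\infty$ and $\tilde\mu_t=\Pi_t(\,\cdot\mid n\le N)$.
By (\ref{minor}), $\|\mu_t-\tilde\mu_t\|\le P(Z_t>N)\to0$.

Let $\alpha>-\infty$. Fix a large $K$, with $K>1+|\alpha|$ if $\alpha$ is finite.
Constants may now depend on $K$. In steps 2 and 3 we construct, for large $N$,
times $s_0,\dots,s_J$ and measures $\nu_0,\dots,\nu_J$ such that
\begin{gather}
|\lambda m(s_j)-N|\le K\sqrt N,\qquad R(s_j)\ge cN^{-1/2},\label{sj}\\
\mu_t\ge\sum_j\nu_jQ_{t-s_j},\qquad \sum_j|\nu_j|\ge1-4K^{-2},\qquad
\nu_j\le\frac{C}{J+1}\,\pi^{s_j}_{s_j}.\label{dec}
\end{gather}
By (\ref{sj}) and (\ref{tails}), $s_j\le(1/2+o(1))\theta^{-1}\log N$. So
$t-s_j\to\infty$ uniformly in $j$. Recall that $y=N-n$. Since $\beta_s(s)=G(s)$,
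\begin{equation}\label{W}
\Pi_s\,1(y\ge0)=W(s)\,G(s)^{-y}\,\pi^s_s,\qquad
W(s)=\sum_{j\ge0}P(Z_s=N-j)\,G(s)^j\le1 .
\end{equation}
Also $-\log G(s)\le CR(s)$ for $s\ge1/(2\Lambda)$.

\smallskip\noindent{\bf 2.}
Let $\alpha$ be finite. Take $J=0$, define $s_0$ by $\lambda m(s_0)=N-K\sqrt N$,
and put $\nu_0=\Pi_{s_0}1(0\le y\le2K\sqrt N)$. Then $R(s_0)$ is of order
$N^{-1/2}$. The three claims in (\ref{dec}) follow from (\ref{minor}), Chebyshev's
inequality and (\ref{W}) respectively.

\smallskip\noindent{\bf 3.}
Let $\alpha=\infty$. Put $q=R(t_*)=1-N/\lambda$, so that $q\sqrt N\to\infty$. Let
$J=\lceil q\sqrt N\rceil$, and let $s_0<\dots<s_J$ be equally spaced, with
$\lambda m(s_0)=N-K\sqrt N$ and $\lambda m(s_J)=N+K\sqrt N$. On $[s_0,s_J]$ we have
$R\sim q$, and $\bar G$ is of order $q$. Hence $s_J-s_0\le C/(q\sqrt N)\to0$, and
the mesh $\tau$ is at most $C/(q^2N)$.

For $M\ge1$ let $\Omega_j$ be the event that $Z\le N$ on $[s_0,s_j]$ and that $j$
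is the first index with $Z_{s_j}\ge N-M/q$. Let $\nu_j$ be the law of the infinite
server system at time $s_j$, restricted to $\Omega_j$. Erlang's system and the
infinite server system evolve identically until the latter exceeds $N$. So
(\ref{minor}) at time $s_0$ and the Markov property give the first claim in
(\ref{dec}).

If no $\Omega_j$ occurs, then $Z_{s_0}>N$, or $Z_{s_J}<N$, or for some $j<J$
\begin{equation}\label{jump}
Z_{s_j}<N-M/q\quad\mbox{and}\quad\sup_{[s_j,s_{j+1}]}Z>N .
\end{equation}
The first two events have total probability at most $3K^{-2}$. To bound
(\ref{jump}), write $s=s_j$ and condition on $Z_s=N-y$ with $y>M/q$. The remaining
service times are then independent, with density
$(\bar G(v)-\bar G(v+s))/m(s)$. So the conditional mean of $Z_{s+v}$ has derivative
\[
\frac{(\lambda m(s)-N+y)\bar G(v)+(N-y)\bar G(v+s)}{m(s)}\le C(y+qN).
\]
During time $\tau$ it grows by at most $C\tau y+C/q$. This is at most $y/2$ when
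$M$ and $N$ are large.

The centred process is a sum of three terms. The arrivals after $s$, and the
departures of these new customers, give two compensated Poisson processes with
rates at most $\lambda$. The third term is the centred number of departures among
the $N-y$ old customers. It becomes a martingale after division by $1-F(v)$, where
$F(v)\le v/m(s)$ is the distribution function of the remaining times. By Doob's
inequality the supremum of each term over $[0,\tau]$ has second moment at most
$CN\tau\le Cq^{-2}$. So (\ref{jump}) has conditional probability at most
$C(qy)^{-2}$.

Since $P(Z_{s_j}=i)\le CN^{-1/2}$ for all $i$, the events (\ref{jump}) have total
probability at most
\[
CJN^{-1/2}\sum_{y>M/q}(qy)^{-2}\le C/M,
\]
where $C$ does not depend on $M$. Fix $M$ so that this is at most $K^{-2}$. This
gives the second claim in (\ref{dec}). Finally,
$\nu_j\le\Pi_{s_j}1(0\le y\le M/q)$, while $G(s_j)^{-M/q}\le C$ and
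$W(s_j)\le CN^{-1/2}/\bar G(s_j)\le C/(J+1)$. The third claim follows from
(\ref{W}).

\smallskip\noindent{\bf 4.}
By (\ref{sj}), (\ref{dec}) and Lemma \ref{L5},
\[
\|\mu_t-\tilde\mu_t\|\le4K^{-2}+\max_j\frac{C}{\sqrt{t-s_j}}
+\max_j\|\pi^{s_j}_t-\pi^{t_*}_t\| .
\]
As $K$ is arbitrary, it remains to show that the last term tends to zero. Let
$s=s_j$, and let $\mathcal I$ be the interval between $s$ and $t_*$. Then
\[
\int_{\mathcal I}\bar G=|m(t_*)-m(s)|\le CN^{-1/2}.
\]
By (\ref{betarep}) and (\ref{omega}), for $u\ge0$,
\[
|\beta_{t_*}(u)-\beta_s(u)-m(t_*)+m(s)|
\le\bar G(u)1_{\mathcal I}(u)+C\int_{\mathcal I}\bar G(v)e^{-c(u-v)^+}dv .
\]
If $\alpha=\infty$, the length of $\mathcal I$ tends to zero, so the integral is at
most $CN^{-1/2}e^{-c(u-s)^+}$. If $\alpha$ is finite, then
$\mathcal I\subset[s,\infty)$, and $\bar G(v)\le CN^{-1/2}e^{-c(v-s)}$ on
$\mathcal I$. So in that case both terms on the right have this bound.

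Combining this with the first and last claims of Lemma \ref{L4}, we see that the
function $w(u)=\log\frac{\beta_{t_*}(u)\,m(s)}{\beta_s(u)\,m(t_*)}$ satisfies
\[
|w(u)|\le CN^{-1/2}e^{-c(u-s)^+}
+C\,1(\alpha=\infty)\,\bar G(u)1_{\mathcal I}(u).
\]
The last term vanishes at $u=t$. Now (\ref{interp}) with $\psi(a)=w(t-a)-w(t)$
gives
\begin{align*}
\|\pi^s_t-\pi^{t_*}_t\|^2&\le CN\int_0^t\bar G(t-u)(w(u)-w(t))^2du\\
&\le Ce^{-c(t-s)}+C\sqrt N\sup_{0\le u\le t}\bar G(u)\bar G(t-u).
\end{align*}
By (\ref{tails}) the supremum is $e^{-\theta t+o(t)}$. Since $\sigma>1/2$, the
right side tends to zero. \hfill$\Box$

\section{Proof of Theorem \ref{T3}}

\noindent{\bf 1.}
Write $\beta=\beta_{t_*}$ and $m_*=m(t_*)\ge1/\Lambda$. Under $\mu$, and under
$\tilde\mu_t$ for $t\ge t_*$, the number $n$ is a Poisson variable with mean at
least $\lambda\wedge N$, conditioned on $n\le N$. So $n\ge cN$ with probability
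$1-o(1)$. For $t\le\frac34\theta^{-1}\log N$ we have $NR(t)\to\infty$, so the bound
$\gamma(t)$ in (\ref{low}) tends to one. That bound applies to $\tilde\mu_t$ as
well as to $\mu_t$. For larger $t$ use Theorem \ref{T2}. This proves (\ref{prof}).

\smallskip\noindent{\bf 2.}
Always $\chi\ge R$. For $t\le t_*$ we have
$\chi(t)=R(t)+m(t)R(t_*)^2/m_*^2\le CR(t)$. We claim that
\begin{equation}\label{two}
1-\frac{C}{N\chi(t)}-o(1)\le\|\tilde\mu_t-\mu\|\le C\sqrt{N\chi(t)} .
\end{equation}
The measure $\pi^\infty_t$ is $\mu$ conditioned to have no age above $t$. So
$\|\pi^\infty_t-\mu\|=\gamma(t)$, which lies between $1-e^{-cNR(t)}-o(1)$ and
$1\wedge NR(t)$. For $t<t_*$ we have $\tilde\mu_t=\pi^\infty_t$, and (\ref{two})
follows.

Let $t\ge t_*$. By (\ref{beta}), Jensen's inequality and $g\le C\bar G$, we have
$(\beta(t)-m_*)^2\le C\chi(t)$. So by (\ref{interp}) and Lemma \ref{L4},
\[
\|\tilde\mu_t-\pi^\infty_t\|^2\le CN\int_0^t\bar G(a)(\beta(t-a)-\beta(t))^2da
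\le CN\chi(t).
\]
This gives the upper bound. For the lower bound put $\psi(a)=\beta(t-a)/m_*-1$.
Given $n$, the ages are independent, with density $\bar G$ under $\mu$ and
$(1+\psi)\bar G$ under $\tilde\mu_t$. So $n^{-1}\sum_j\psi(x^j)$ has conditional
mean $0$ under $\mu$ and $\chi(t)$ under $\tilde\mu_t$. Its conditional variance is
at most $C\chi(t)/n$ under both. Chebyshev's inequality at the level $\chi(t)/2$
completes the proof of (\ref{two}).

\smallskip\noindent{\bf 3.}
Finally we show that
\begin{equation}\label{decay}
\chi(t+T)\le Ce^{-cT}\chi(t),\qquad t,T\ge0 .
\end{equation}
For $t+T\le t_*$ this follows from (\ref{tails}) and $R\le\chi\le CR$. For
$t\ge t_*$, equation (\ref{beta}) says that the density
$\beta(t-a)\bar G(a)/m_*$ evolves by the semigroup $\mathcal A_T$ of the age of a
renewal process. By (\ref{tails}) the time to the first renewal has an exponential
tail, uniformly in the initial age. So the exponential convergence of the age is
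uniform too. Thus the operator $F\mapsto\mathcal A_TF-EF(S^*)$ has norm at most
$Ce^{-cT}$ in $L^\infty(\bar G\,da)$ and at most $2$ in $L^1(\bar G\,da)$. By the
Riesz--Thorin theorem its norm in $L^2$, and that of its adjoint, decays
exponentially. This is (\ref{decay}) for $t\ge t_*$. If $t<t_*<t+T$, combine the
two cases.

The function $\chi$ is continuous, $\chi(0)=1$ and $\chi\ge R$. So
$N\chi(t_N)=1$, and $t_N$ is of order $\log N$. By (\ref{decay}),
\[
N\chi(t_N+T)\le Ce^{-cT},\qquad N\chi(t_N-T)\ge ce^{cT}\quad(T\le t_N).
\]
Together with (\ref{two}) and (\ref{prof}), this proves the cutoff. \hfill$\Box$

\medskip\noindent{\em Remark 3.}
The exact results concern the full state $X_t$, as does Sevastyanov's theorem. The
number of customers alone obeys the same upper bounds but may converge faster.
Non-monotone rates $\lambda_n$ are not treated here. For tails which satisfy
neither (iii) nor (\ref{Bh}), only the bounds (\ref{main}), (\ref{block}) and
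(\ref{low}) are claimed.

\end{document}
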